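\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cyl}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Nonradial solutions of the nonlinear\\ Schr\"odinger--Poisson system\\ with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the autonomous Schr\"odinger--Poisson system in $\R^3$, with a Berestycki--Lions nonlinearity, has positive nonradial solutions for every small coupling constant, and that their number tends to infinity as the coupling vanishes. For the powers $2<p<5$ there are infinitely many of them for every coupling, while for subquadratic nonlinearities the set of all solutions is compact up to translations. We also show that no nontrivial solution vanishes on a plane, so the odd solutions claimed in earlier work do not exist.
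\end{abstract}

\section*{Introduction}

This paper deals with the system
\begin{equation}\label{SP}\tag{$\mathcal{SP}$}
\begin{cases}
-\Delta u+q\phi u=g(u)&\text{in }\R^3,\\
-\Delta\phi=qu^2&\text{in }\R^3,
\end{cases}
\end{equation}
where $q>0$. A solution is a pair $(u,\phi)\in H^1(\R^3)\times\mathcal D^{1,2}(\R^3)$, with $g(u)\in L^1_{loc}$, that satisfies the equations in the sense of distributions. The hypotheses on $g$ are those of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[({\bf g1})] $g$ is continuous and odd;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s<0$;
\item[({\bf g3})] $\limsup_{s\to+\infty}g(s)/s^5\le0$;
\item[({\bf g4})] $G(\zeta):=\int_0^\zeta g>0$ for some $\zeta>0$.
\end{itemize}
We fix $m,s_*>0$ such that $g(s)\le-ms$ on $[0,s_*]$. The energy of a solution is
$J_q(u)=\int\big(\frac12|\nabla u|^2+\frac q4\phi u^2-G(u)\big)$.

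A positive radial solution exists for small $q$ \cite{ADP}. For the power
\begin{equation}\label{power}
g(s)=-s+|s|^{p-1}s,
\end{equation}
Ruiz \cite{R} found one for every $q$ if $2<p<5$. He also proved that there is no nontrivial solution if $1<p\le2$ and $q\ge1/2$.

Concerning nonradial solutions, the main theorem of Azzollini \cite{Az} asserts that, under slightly stronger hypotheses and for some $q>0$, there is a nontrivial solution that is cylindrically symmetric and odd in $x_3$. It follows the approach of d'Avenia \cite{DA} to the powers $3<p<5$. That assertion is false.

\begin{theorem}\label{plane}
Assume {\rm({\bf g1})--({\bf g3})} and let $q>0$. If $(u,\phi)$ solves \eqref{SP} and $u$ vanishes on a plane, then $u\equiv0$. In particular, no nontrivial solution is odd in $x_3$.
\end{theorem}

The error is in Section 3 of \cite{Az}, where the two halves of a minimizing sequence are translated towards each other. This increases the Coulomb term, so the new sequence need not be minimizing.

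The existence of nonradial solutions must therefore be settled in another way. The other constructions we know of use nonconstant coefficients \cite{DW,DPV,RV}. For $q=0$, sign-changing nonradial solutions were recently obtained under ({\bf g1})--({\bf g4}) by Teng and Wang \cite{TW}, and in work of Jing, Liu and Liu described there. Positive solutions for $q=0$ are radial, at least when $g$ is smooth \cite{GNN}. The closest analogues of our solutions occur in the liquid drop model: the double sphere of del Pino, Frank and Musso \cite{DFM}, and the Delaunay necklaces of del Pino, Musso and Z\'u\~niga \cite{DMZ}.

Let $\Gamma_k$ be the group generated by the rotation of angle $2\pi/k$ about the $x_3$-axis and by the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. Here is our main result.

\begin{theorem}\label{main}
Assume {\rm({\bf g1})--({\bf g4})}. For every integer $k\ge2$ there is $q_k>0$ such that, for every $q\in(0,q_k)$, \eqref{SP} has a solution with these properties.
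\begin{enumerate}
\item $u$ and $\phi$ are positive and $\Gamma_k$-invariant. If $k=2$, they are cylindrically symmetric about the $x_1$-axis and even in $x_1$.
\item The set $\{u\ge s_*\}$ consists of $k$ congruent nonempty pieces of diameter at most $C$. Their mutual distances lie between $C^{-1}\log(1/q)$ and $C\log(1/q)$, with $C$ independent of $q$. In particular, $u$ is not radial about any point.
\item $J_q(u)\to kc_0$ as $q\to0$, where $c_0>0$ depends only on $g$.
\end{enumerate}
\end{theorem}

Thus, for any $n$ and all small $q$, there are $n$ positive nonradial solutions with different energies. By Ruiz's nonexistence result, the smallness of $q$ cannot be dropped under ({\bf g1})--({\bf g4}). The next two theorems show that the possibility of fixing $q$ and letting $k\to\infty$ depends on the growth of $g$, with a threshold at $p=2$.

\begin{theorem}\label{super}
Let $g$ be as in \eqref{power} with $2<p<5$, and let $q>0$ be arbitrary. For every large $k$, \eqref{SP} has a positive $\Gamma_k$-invariant solution that is not radial about any point. Its energy is comparable to $k(\log k)^{\frac{5-p}{4(p-2)}}$. In particular, there are infinitely many positive nonradial solutions.
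\end{theorem}

\begin{theorem}\label{sub}
Assume {\rm({\bf g1})}, {\rm({\bf g2})} and $\limsup_{s\to+\infty}g(s)/s^2\le0$. For every $q>0$ there are $c,C>0$ such that every solution of \eqref{SP} satisfies
\[
|u(x)|+|\nabla u(x)|\le Ce^{-c|x-x_0|}
\]
for some $x_0\in\R^3$. Hence the solutions have bounded energy, and the functions $u$ form a compact subset of $H^1(\R^3)$ up to translations.
\end{theorem}

So the range of $p$ in Theorem \ref{super} is optimal, and for $1<p<2$ there is no $q$ at all for which the energies are unbounded. We do not decide whether they can be unbounded when $p=2$ and $q<1/2$.

Our solutions are not minimizers. Positive peaks attract each other at short range and repel each other at long range, and we look for the unstable balance between these forces. The same competition appears, with an external potential, in \cite{DW,RV}. We hold the peaks near a prescribed position by a penalization in the style of del Pino and Felmer \cite{DF}, and treat the position as an additional variable. No uniqueness or nondegeneracy is needed. Variational gluing of this kind goes back to Byeon and Tanaka \cite{BT}, among others. Maximization over dilations, a penalty on the scale, and integration of the stress over the faces between peaks are also used in \cite{TW}. The necklace shape in Theorem \ref{super} is that of \cite{DMZ}, with periodic solutions of the kind found by Dancer \cite{D} in place of Delaunay surfaces.

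Section \ref{s1} contains the tools, the proof of Theorem \ref{plane} and the penalized functional. Section \ref{s2} treats compactness and locates the critical points. Theorem \ref{main} is proved in Section \ref{s3}, and Theorems \ref{super} and \ref{sub} in Sections \ref{s4} and \ref{s5}.

\section{The functional setting}\label{s1}

We write $\|\cdot\|$ for the norm of $H^1(\R^3)$ and set $\psi_u=(4\pi|x|)^{-1}*u^2$. By Hardy's inequality, $\psi_u$ and $|x|^{-2}*u^2$ are bounded by $C\|u\|^2$. The system is equivalent to $\phi=q\psi_u$ and
\begin{equation}\label{eq}
-\Delta u+q^2\psi_uu=g(u).
\end{equation}
We first recall two standard estimates.

\begin{lemma}\label{std}
i) Let $0\le u\in H^1(B_2)$ satisfy $\|u\|_{L^6(B_2)}\le K$ and $-\Delta u\le\varepsilon u^5+C_\varepsilon u$ for every $\varepsilon>0$. Then $\sup_{B_1}u\le C\|u\|_{L^2(B_2)}$, where $C$ depends only on $K$ and on the constants $C_\varepsilon$.

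ii) Let $|u|\le K$ and $|\Delta u|\le K|u|$ in $\R^3$, and let $-\Delta|u|+m|u|\le0$ outside a closed set $S\neq\emptyset$. Then $|u|+|\nabla u|\le Ce^{-c\dist(x,S)}$, where $c,C>0$ depend only on $m$ and $K$.
\end{lemma}

Part i) is the Brezis--Kato argument \cite{BK}. For small $\varepsilon$, one step of Moser's iteration bounds $u$ in $L^{18}_{loc}$, and then \cite[Theorem 4.1]{HL} applies. For ii), compare $|u|$ with a multiple of $\sinh(\sqrt m\,r)/r$ in a ball that misses $S$, and use the interior gradient estimate.

By Kato's inequality and i), every solution of \eqref{eq} is bounded and tends to zero at infinity. Hence $|\Delta u|\le C|u|$ and $u\in H^2\cap C^1$. The same holds for the auxiliary equations below.

\begin{lemma}\label{stress}
Let $u\in H^2\cap L^\infty$ solve $-\Delta u+\kappa\psi_uu=\partial_sF(x,u)$. Assume that $F(x,s)$ is $C^1$, that $|F(x,u)|\le Cu^2$, and that $(\nabla_xF)(x,u(x))$ has compact support. Put $\E=\frac12|\nabla u|^2+\frac\kappa2\psi_uu^2-F(x,u)$. For every Lipschitz vector field $\xi$,
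\begin{equation}\label{vir}
\kappa Q(\xi)+\int\xi\cdot\nabla_xF=\int\big(\E\operatorname{div}\xi-\nabla u\cdot D\xi\,\nabla u\big),
\end{equation}
where
\[
Q(\xi)=\frac1{16\pi}\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^3}\,u^2(x)u^2(x').
\]
In particular,
\begin{equation}\label{poho}
\int\Big(\frac12|\nabla u|^2+\frac54\kappa\psi_uu^2-3F\Big)=\int x\cdot\nabla_xF.
\end{equation}
If $\Sigma$ is a half-space or a wedge with outer normal $\nu$, then
\begin{equation}\label{wall}
\kappa\mathcal R+\int_\Sigma\partial_{x_1}F=\int_{\partial\Sigma}(\partial_\nu u\,\partial_1u-\E\nu_1),
\end{equation}
where
\[
\mathcal R=\frac1{8\pi}\int_\Sigma\int_{\R^3\setminus\Sigma}\frac{x_1-x_1'}{|x-x'|^3}\,u^2(x)u^2(x')\,dx'dx.
\]
\end{lemma}

\begin{proof}
For compactly supported $\xi$, multiply the equation by $\xi\cdot\nabla u$ and integrate by parts. Symmetrizing in $x$ and $x'$ gives $-\frac12\int u^2\xi\cdot\nabla\psi_u=Q(\xi)$, and \eqref{vir} follows. A general $\xi$ is a pointwise limit of such fields with uniformly bounded Lipschitz constants. The choice $\xi(x)=x$ gives \eqref{poho}. For \eqref{wall}, multiply by $\partial_1u$ and integrate over $\Sigma$. The contribution of $\Sigma\times\Sigma$ to $-\frac12\int_\Sigma u^2\partial_1\psi_u$ vanishes by antisymmetry, and what remains is $\mathcal R$.
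\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We may assume that the plane is $\{x_1=0\}$. With $\Sigma=\{x_1>0\}$, identity \eqref{wall} reads
\[
q^2\mathcal R+\frac12\int_{\{x_1=0\}}(\partial_1u)^2=0.
\]
The kernel in $\mathcal R$ is positive, so $u$ vanishes on one of the two half-spaces. If $u$ is odd, we are done. In general, apply unique continuation to the inequality $|\Delta u|\le C|u|$.
\end{proof}

For $q=0$ this computation is due to Esteban and Lions \cite{EL}. Our critical points will come from the following version of Wa\.zewski's principle.

\begin{lemma}\label{def}
Let $X$ be a Hilbert space, $\mathcal O\subset\R\times X$ an open set, $\F\in C^1(\mathcal O)$, and
\[
N=\{(t,u)\in\mathcal O: a\le t\le b,\ \F(t,u)\le c\},\qquad a<b.
\]
Assume that $N$ is closed in $\R\times X$, that $\inf_N\F>-\infty$, and that $N$ contains a path from $\{t=a\}$ to $\{t=b\}$. Assume also that every sequence in $N$ with $\partial_u\F\to0$ has a convergent subsequence. Then there is a point of $N$ at which $\partial_u\F=0$ and one of the following holds:
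\[
\partial_t\F=0;\qquad t=a\text{ and }\partial_t\F<0;\qquad t=b\text{ and }\partial_t\F>0.
\]
\end{lemma}

\begin{proof}
Suppose not. By compactness there is $\delta>0$ with the following property. At every point of $N$ where $\|\partial_u\F\|\le\delta$ we have $|\partial_t\F|>\delta$, and there $\partial_t\F>0$ if $t=a$ and $\partial_t\F<0$ if $t=b$.

Hence at each point of $N$ there is a vector $(\tau,w)$ of norm at most $2$ such that $\F'(\tau,w)<-\delta$, with $\tau<0$ if $t=a$ and $\tau>0$ if $t=b$. These conditions are open and convex. A partition of unity gives a locally Lipschitz field with the same properties on a neighbourhood of $N$.

An orbit that starts in $N$ can be continued, and stays in $N$, as long as $a\le t\le b$. Since $\F$ decreases at rate at least $\delta$, the orbit must cross $\{t=a\}$ or $\{t=b\}$, and it does so transversally. The two corresponding sets of initial points are relatively open and disjoint, and they cover $N$. Each contains an endpoint of the path, which contradicts connectedness.
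\end{proof}

Let $(r,\theta,x_3)$ be cylindrical coordinates and $\Sigma=\{|\theta|<\pi/k\}$. Let $X$ be the space of $\Gamma_k$-invariant functions in $H^1(\R^3)$. When $k=2$, we also require invariance under rotations about the $x_1$-axis. Functions in $X$ are even across the faces of $\Sigma$, and their integrals over $\Sigma$ are $1/k$ times their integrals over $\R^3$. By symmetric criticality, critical points in $X$ of invariant functionals solve the corresponding equations in $\R^3$.

We now set up the proof of Theorem \ref{main}. Until the end of Section \ref{s3}, $k$ is fixed, constants do not depend on $q$, and $o(1)$ refers to $q\to0$.

We truncate $g$ as in \cite{BL}. We may assume that $g(\zeta)>0$. If $g$ has a zero $s_0>\zeta$, we replace $g$ by $0$ on $[s_0,\infty)$. Testing with $(u-s_0)^+$ shows that positive solutions of the new problem solve the old one. So we may suppose that $g(s)=o(s^5)$ at $+\infty$. We also redefine $g(s)=-ms$ for $s<0$, and put
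\[
g_1(s)=(g(s)+ms)^+,\qquad g_2=g_1-g,\qquad G_i(s)=\int_0^sg_i.
\]
Then $g_1=0$ on $(-\infty,s_*]$, $0\le G_1(s)\le Cs^6$, and $g_2(s)s\ge ms^2$. The number $T=\inf\{\int|\nabla w|^2:\int G(w)=1\}$ is finite and positive \cite{BL}. By scaling,
\begin{equation}\label{BL}
\int G(w)\le\Big(\frac1T\int|\nabla w|^2\Big)^3\qquad\text{for all }w\in H^1(\R^3).
\end{equation}

Set
\[
a=\sqrt{\log(1/q)},\qquad b=1/q,\qquad L=\sqrt a,\qquad\delta=\tfrac14\sin^2(\pi/k).
\]
Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\chi'<0$ on $(0,1)$. For $t>a/2$ define $\chi_t(x)=\chi(|x-te_1|-L)$ on $\Sigma$, and extend it by symmetry. For small $q$ we have $L+1\le\delta t/2$ and $B_{2\delta t}(te_1)\subset\Sigma$. Define
\[
A=\int_\Sigma|\nabla u|^2,\qquad D=\int_\Sigma\psi_uu^2,\qquad V=\int_\Sigma\big(\chi_tG_1(u)-G_2(u)\big).
\]
For $(A,d,V)$ near $(T,0,1)$, the equation
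\begin{equation}\label{sigma}
\tfrac12A+\tfrac54\sigma^4d=3\sigma^2V
\end{equation}
defines a smooth function $\sigma$ close to $\sqrt{T/6}$. Put
\[
\Phi(A,d,V)=\tfrac12\sigma A+\tfrac14\sigma^5d-\sigma^3V,\qquad c_0=\Phi(T,0,1).
\]
Then $\nabla\Phi=(\sigma/2,\sigma^5/4,-\sigma^3)$ and $\Phi(A,0,V)=A^{3/2}/(3\sqrt{6V})$.

Fix a small $\varepsilon_0>0$, and let $\mathcal O\subset\R\times X$ be the set where $t>a/2$, $|A-T|<\varepsilon_0$ and $|V-1|<\varepsilon_0$. On its closure, Sobolev's inequality gives
\[
\tfrac m2\int_\Sigma u^2\le\int_\Sigma G_2(u)\le\int_\Sigma G_1(u)\le C.
\]
So $\|u\|\le C$ and $D\le C$. For small $q$ we can therefore define
\[
\F(t,u)=\Phi(A,q^2D,V)+(V-1)^2.
\]
The condition $\partial_u\F=0$ is the equation
\begin{equation}\label{pen}
-\Delta u+\kappa\psi_uu=\lambda\big(\chi_tg_1(u)-g_2(u)\big),
\end{equation}
with $\kappa=\sigma^4q^2$ and $\lambda=\sigma^2-2(V-1)/\sigma$. Since $\varepsilon_0$ is small, $\lambda$ stays in a compact subset of $(0,\infty)$. Moreover,
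\begin{equation}\label{dt}
\partial_t\F=\sigma\lambda\int_\Sigma(\partial_1\chi_t)\,G_1(u).
\end{equation}

\section{Compactness}\label{s2}

\begin{lemma}\label{N}
For small $q$, the hypotheses of Lemma \ref{def} hold with a level $c=c_0+o(1)$. On $N$ we have $A=T+o(1)$ and $V=1+o(1)$.
\end{lemma}

\begin{proof}
By Schwarz symmetrization and a cut-off, there are radial functions $U_q\ge0$, supported in $B_L$, such that $\int|\nabla U_q|^2\to T$ and $\int G(U_q)\to1$. For $t\in[a,b]$, extend $U_q(\cdot-te_1)$ from $\Sigma$ by symmetry. This gives a path on which $\F=c_0+o(1)$ uniformly. Let $c$ be the maximum of $\F$ on this path.

Let $(t,u)\in\overline{\mathcal O}$. Take a cut-off $\eta$ equal to $1$ on $B_{\delta t}(te_1)$ and supported in $B_{2\delta t}(te_1)$, with $|\nabla\eta|\le C/t$. Then
\begin{equation}\label{cut}
\int|\nabla(\eta u)|^2\le A+o(1),\qquad\int G(\eta u)\ge V.
\end{equation}
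By \eqref{BL}, $T^3V\le A^3+o(1)$, and so $\Phi\ge c_0-o(1)$. Thus $\F\le c$ forces $V=1+o(1)$ and $A=T+o(1)$. In particular, $N$ is closed and $\F$ is bounded below on it.

Now fix $q$, and let $(t_n,u_n)\in N$ satisfy $\partial_u\F\to0$. Along a subsequence, $t_n$, $\kappa_n$ and $\lambda_n$ converge, and $u_n$ converges weakly and almost everywhere to a solution $u$ of \eqref{pen} with the limit constants. Since $g_1(s)=o(s^5)$ and the supports of the $\chi_{t_n}$ are uniformly bounded,
\[
\int\chi_{t_n}g_1(u_n)u_n\to\int\chi_tg_1(u)u.
\]
Testing the equations with $u_n$ and $u$, we find that
\[
\int|\nabla u_n|^2+\lambda m\int u_n^2+\kappa\int\psi_{u_n}u_n^2+\lambda\int\big(g_2(u_n)u_n-mu_n^2\big)
\]
converges to the same expression for $u$. Each of the four terms is lower semicontinuous along the sequence, so each converges. Hence $u_n\to u$ in $H^1$.
\end{proof}

In the rest of this section, $(t,u)\in N$ satisfies $\partial_u\F=0$, and $S=\{u\ge s_*\}\cap\overline\Sigma$. Testing \eqref{pen} with $u^-$ gives $u\ge0$. By Lemma \ref{std} i), $u\le C$. Hence $|\Delta u|\le Cu$ and $|\nabla u|\le C$, and $u>0$ by Harnack's inequality. The set $S$ is nonempty because $V>0$. The gradient bound gives
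\begin{equation}\label{mass}
\int_{B_1(x)}u^2\ge c\qquad\text{for }x\in S.
\end{equation}
Where $\chi_t=0$ we have $-\Delta u+\lambda mu\le0$. By Lemma \ref{std} ii), $S\subset B_{L+C}(te_1)$ and
\begin{equation}\label{decay}
u+|\nabla u|\le Ce^{-c|x-te_1|}\qquad\text{in }\overline\Sigma\setminus B_{\delta t}(te_1).
\end{equation}

\begin{lemma}\label{diam}
For small $q$, the diameter of $S$ is at most $C$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $q\to0$, there are $x,x'\in S$ with $|x-x'|\to\infty$. Let $w=\eta u$, as in \eqref{cut}. Since $\|w\|\le C$, there is a shell $B_{j+1}(x)\setminus B_j(x)$, with $1\le j\le|x-x'|-2$, on which the $H^1$ norm of $w$ is $o(1)$. Cut $w$ across this shell into $w_1+w_2$, and put $\alpha_i=T^{-1}\int|\nabla w_i|^2$. Since $w$ is bounded,
\[
\alpha_1+\alpha_2\le1+o(1),\qquad\int G(w_1)+\int G(w_2)\ge1-o(1).
\]
By \eqref{BL}, $\alpha_1^3+\alpha_2^3\ge1-o(1)$. But \eqref{mass} and Sobolev's inequality give $\alpha_1,\alpha_2\ge c$. These inequalities are incompatible.
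\end{proof}

\begin{lemma}\label{force}
For small $q$ we have $\partial_t\F=\mathcal A-q^2\mathcal B$, where
\[
e^{-Ct}\le\mathcal A\le e^{-ct},\qquad ct^{-2}\le\mathcal B\le C.
\]
\end{lemma}

\begin{proof}
Apply \eqref{wall} with $F=\lambda(\chi_tG_1-G_2)$. On $\partial\Sigma$ we have $\partial_\nu u=0$ and $\nu_1=-\sin(\pi/k)$. By \eqref{dt}, the formula holds with
\[
\mathcal A=\sigma\sin\frac\pi k\int_{\partial\Sigma}\E,\qquad\mathcal B=\sigma^5\mathcal R.
\]
The upper bound for $\mathcal A$ follows from \eqref{decay}. On $\partial\Sigma$ we have $\chi_t=0$, so $\E\ge cu^2$ there. Harnack's inequality along a chain of $O(t)$ balls, starting from a point of $S$, gives $u\ge e^{-Ct}$ on $B_1(0)$. This proves the lower bound for $\mathcal A$.

Clearly $\mathcal R\le C$. If $x\in B_{\delta t}(te_1)$ and $x'$ lies in one of the other $k-1$ images of this ball, then $x_1-x_1'\ge6\delta t$ and $|x-x'|\le3t$. By \eqref{mass}, these pairs contribute at least $ct^{-2}$ to $\mathcal R$. By \eqref{decay}, all other pairs contribute $O(e^{-ct})$.
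\end{proof}

\section{Proof of the main theorem}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be small, and let $(t,u)$ be given by Lemmas \ref{def} and \ref{N}. By Lemma \ref{force}, $\partial_t\F>0$ if $t=a$, and $\partial_t\F<0$ if $t=b$. So the last two alternatives of Lemma \ref{def} are excluded, and $\partial_t\F=0$. Lemma \ref{force} then gives
\begin{equation}\label{tlog}
c\log(1/q)\le t\le C\log(1/q).
\end{equation}

We claim that $G_1(u)=0$ in $\Sigma\setminus B_L(te_1)$. Suppose not. The function $G_1$ is nondecreasing, and $u$ is subharmonic where $\chi_t=0$. By the maximum principle, $G_1(u)>0$ at some point of the open shell $L<|x-te_1|<L+1$. This point belongs to $S$.

The set $S$ is invariant under $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. By Lemma \ref{diam}, it therefore lies within distance $C$ of the $x_1$-axis. Since $L\to\infty$, the same lemma shows that $x_1-t$ has a constant nonzero sign on $S$. So the integrand in \eqref{dt} has one sign and is not identically zero. This contradicts $\partial_t\F=0$ and proves the claim.

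It follows that $V=\int_\Sigma G(u)$ and $-\Delta u+\sigma^4q^2\psi_uu=\lambda g(u)$. By \eqref{poho},
\[
\tfrac12A+\tfrac54\sigma^4q^2D=3\lambda V.
\]
Comparing with \eqref{sigma}, we get $\lambda=\sigma^2$. Hence $\tilde u=u(\cdot/\sigma)$ is a positive solution of \eqref{eq}, with the given value of $q$. Its energy is $k\Phi=kc_0+o(1)$.

The symmetries are those of $X$. The description of $\{\tilde u\ge s_*\}$ follows from Lemma \ref{diam}, from \eqref{tlog}, and from $S\subset B_{L+C}(te_1)$ with $L=o(t)$. Finally, suppose that $\tilde u$ is radial about $x_0$. Every sphere centred at $x_0$ that meets $\{\tilde u\ge s_*\}$ is then contained in one piece. So all the pieces lie within distance $C$ of $x_0$, which is impossible for small $q$.
\end{proof}

\section{Superquadratic powers}\label{s4}

In this section $2<p<5$ and $q>0$ are fixed, and $k\to\infty$. Let
\[
\mu=(q^2\log k)^{-\frac{p-1}{2(p-2)}},
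\]
so that $\mu\to0$ and $\mu\sqrt k\to\infty$. Suppose that $u>0$ solves
\begin{equation}\label{resc}
-\Delta u+\mu u+\frac1{\log k}\psi_uu=u^p.
\end{equation}
Then $\mu^{-1/(p-1)}u(\cdot/\sqrt\mu)$ solves \eqref{eq}. Its energy is $(q^2\log k)^{\frac{5-p}{4(p-2)}}$ times the energy of $u$ for \eqref{resc}.

We start with the limit problem, which is posed on $\cyl=\R^2\times(\R/2\pi\mathbb Z)$ with coordinates $(y,z)$.

\begin{lemma}\label{cyl}
Let $\omega,\lambda>0$, and let $v\in H^1(\cyl)$ be a positive solution of $-\Delta v+\omega v=\lambda v^p$. Put
\[
A=\int|\nabla v|^2,\quad B=\omega\int v^2,\quad I=\int v^{p+1},\quad P=\frac A2+\frac{5B}4-\frac{3\lambda I}{p+1}.
\]
There are $\delta_0,C>0$, depending only on $p$, such that:
\begin{itemize}
\item[i)] if $\lambda I^{\frac{p-1}{p+1}}\le\delta_0$, then $P>0$;
\item[ii)] if $P\ge0$, then $A\le CB$ and $(\lambda/\omega)^{\frac2{p-1}}(A+B)\ge\delta_0$.
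\end{itemize}
\end{lemma}

\begin{proof}
The solution decays exponentially in $y$. Multiplying the equation by $v$ and by $y\cdot\nabla_yv$ gives
\[
A+B=\lambda I,\qquad\int v_z^2+B=\frac{2\lambda I}{p+1}.
\]
Multiplying by $v_z$ shows that
\[
\mathcal T=\int_{\R^2}\Big(\frac12|\nabla_yv|^2-\frac12v_z^2+\frac\omega2v^2-\frac\lambda{p+1}v^{p+1}\Big)dy
\]
does not depend on $z$. These identities give
\begin{equation}\label{PT}
P=\frac{(5p-7)B-2(5-p)A}{4(p+1)},\qquad2\pi\mathcal T=P+\frac B4.
\end{equation}

i) Let $\bar v$ be the mean of $v$ in $z$, and let $f=v-\bar v$. Test the equation with $f$, and use the H\"older, Sobolev and Wirtinger inequalities:
\[
\int|\nabla f|^2\le\lambda\int(v^p-\bar v^p)f\le C\lambda I^{\frac{p-1}{p+1}}\|f\|_{p+1}^2\le C\delta_0\int|\nabla f|^2.
\]
For small $\delta_0$ this gives $v_z=0$. Then $A=\frac{p-1}2B$, and $P=\frac{p-2}4B>0$.

ii) By \eqref{PT}, $A\le CB$ and $\mathcal T\ge c(A+B)$. The function $w=(\lambda/\omega)^{1/(p-1)}v(\cdot/\sqrt\omega)$ solves $-\Delta w+w=w^p$ in $\R^3$ and is periodic in $z$. The means in $z$ of $\int(|\nabla w|^2+w^2)\,dy$ and of $\int w^{p+1}dy$ are both equal to
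\[
n=(\lambda/\omega)^{2/(p-1)}(A+B)/2\pi.
\]
Scaling the bound on $\mathcal T$ gives
\begin{equation}\label{slice}
\int_{\R^2}(|\nabla w|^2+w^2)\,dy\ge cn\qquad\text{for every }z.
\end{equation}
For any $R>0$, averaging yields a slab $|z-z_0|<2R$ on which $\int(w^2+w^{p+1})\le8Rn$. Let $\eta(z)$ vanish outside this slab and equal $1$ for $|z-z_0|\le R$, with $|\eta'|\le1/R$. Testing with $\eta^2w$ gives
\[
\|\eta w\|^2=\int\eta'^2w^2+\int w^{p-1}(\eta w)^2\le\frac{8n}R+C(Rn)^{\frac{p-1}{p+1}}\|\eta w\|^2.
\]
If $Rn$ is small, then $\|\eta w\|^2\le16n/R$. On the other hand, \eqref{slice} gives $\|\eta w\|^2\ge2cRn$. Fixing $R$ with $cR^2>8$, we conclude that $n$ is bounded below.
\end{proof}

Near the circle $\{r=k,\ x_3=0\}$ we use the coordinates
\[
y_1=\frac{r^2-k^2}{2k},\qquad y_2=x_3,\qquad z=k\theta.
\]
They preserve volume, and they map $\Sigma$ onto $\{y_1>-k/2,\ |z|<\pi\}$. In these coordinates,
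\begin{equation}\label{lap}
\Delta=\Big(1+\frac{2y_1}k\Big)\partial_{y_1}^2+\frac2k\partial_{y_1}+\partial_{y_2}^2+\Big(1+\frac{2y_1}k\Big)^{-1}\partial_z^2.
\end{equation}
The function $\varrho=(1+|y|^2)^{1/2}$ is smooth on $\R^3$. For a constant $L\ge1$, to be chosen later, put
\[
\Theta=L/\varrho,\qquad h(x,s)=\min(s^+,\Theta(x))^p,\qquad H(x,s)=\int_0^sh(x,\tau)\,d\tau.
\]
For $s\ge0$,
\begin{equation}\label{hH}
\begin{gathered}
H\le sh\le(p+1)H,\qquad h\le\Theta^{p-1}s,\\
\nabla_xH=p\,\Theta^{p-1}(s-\Theta)^+\nabla\Theta.
\end{gathered}
\end{equation}
For $t>0$ and $v\in X$ define
\begin{gather*}
A_k=\int_\Sigma|\nabla v|^2,\qquad M_k=\int_\Sigma v^2,\qquad D_k=\frac1{\log k}\int_\Sigma\psi_vv^2,\\
Y=\frac t2A_k+\frac{t^5}4D_k,\qquad Z=\frac{\mu t^3}2M_k,\qquad V=t^3\int_\Sigma H(x,v).
\end{gather*}
On $\mathcal O=\{t>0,\ V>0\}$ we now set
\[
\F(t,v)=\Phi+(\log V)^2,\qquad\Phi=\max_{\sigma>0}\big(\sigma^3Y+\sigma Z-\sigma^{2p-1}V\big).
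\]
This is the scaling used in \cite{R}. Since $p>2$, the maximum point is the unique solution of
\begin{equation}\label{sig2}
3Y+\sigma^{-2}Z=(2p-1)\sigma^{2p-4}V,
\end{equation}
and it depends smoothly on $(Y,Z,V)$. The condition $\partial_v\F=0$ is the equation
\begin{equation}\label{pen2}
-\Delta v+Wv=\lambda h(x,v),\qquad W=\frac{\mu t^2}{\sigma^2}+\frac{t^4}{\log k}\psi_v,
\end{equation}
where $\lambda=t^2\sigma^{-3}(\sigma^{2p-1}-2V^{-1}\log V)$. Testing with $v$ and with $v^-$ shows that $\lambda>0$ and $v\ge0$, and then $v>0$. A direct computation gives $\partial_t\F=\sigma^3P_k$, where
\begin{equation}\label{Pk}
P_k=\frac12A_k+\frac54t^4D_k+\frac32\frac{\mu t^2}{\sigma^2}M_k-3\lambda\int_\Sigma H(x,v).
\end{equation}

\begin{lemma}\label{N2}
There is $K=K(p)$ with the following property. Given $0<a<1<b$, the hypotheses of Lemma \ref{def} hold with $c=K$, provided $L\ge L_0(a,b)$ and $k$ is large. On $N$ we have
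\begin{equation}\label{K1}
K_1^{-1}\le V\le K_1,\qquad Y+Z\le K_1,\qquad K_1=K_1(p).
\end{equation}
\end{lemma}

\begin{proof}
Fix nonzero nonnegative functions $\varphi\in C_c^\infty(\R^2)$ and $\varphi_1\in C_c^\infty(-\pi,\pi)$, with $\varphi$ radial and $\varphi_1$ even. For $|z|\le\pi$ let
\[
v_t=t^{-1/2}\varphi(t^{(5-p)/4}y)\quad(a\le t\le1),\qquad v_t=\varphi(ty)\varphi_1(tz)\quad(1\le t\le b).
\]
Join the two functions at $t=1$ by a segment. On each of the two branches, $t\int_\cyl|\nabla v_t|^2$ and $t^3\int_\cyl v_t^{p+1}$ are constant. The quantity $t^5(\int_\cyl v_t^2)^2$ is a constant multiple of $t^{p-2}$ on the first branch and of $t^{-1}$ on the second. Choose $L_0$ so that the whole path lies below $\Theta$.

For large $k$, regard the path as a path in $X$. Let $R_j$ be the rotation of angle $2\pi j/k$. If $x,x'\in\Sigma$ lie in the support, then $|x-R_jx'|\ge c|j|$ for $2\le|j|\le k/2$. The remaining three values of $j$ contribute $O(1)$ to $\psi_v$. Hence $D_k\le CM_k^2+o(1)$, with an absolute constant $C$. So along the path $Y\le C$, $C^{-1}\le V\le C$ and $Z=o(1)$, with $C$ independent of $a$, $b$ and $L$. This gives $K$.

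Since $\Phi\ge0$ and $\Phi\ge Y+Z-V$, we obtain \eqref{K1}. In particular, $N$ is closed and $\F$ is bounded below on it.

For fixed $k$, the set $N$ is bounded. By \eqref{hH} and \eqref{K1}, $Z$ is bounded away from zero on $N$. So $\sigma$ stays in a compact subset of $(0,\infty)$. The map $v\mapsto h(x,v)$ is compact from $H^1$ to $L^2$, because $\Theta\to0$ at infinity. The compactness condition now follows as in Lemma \ref{N}.
\end{proof}

\begin{lemma}\label{limit}
Fix $a,b,L$, and let $(t_k,v_k)\in N$ satisfy $\partial_v\F=0$. For large $k$ we have $v_k\le C\varrho^{-2}$ and $\Phi\ge c$. Along a subsequence, $t_k\to t$, $\lambda_k\to\lambda>0$ and $v_k\to v$ in $C^1_{loc}(\cyl)$. The limit $v\in H^1(\cyl)$ is positive and solves
\[
-\Delta v+\omega v=\lambda h(y,v)
\]
for some constant $\omega>0$. Put
\[
A=\int|\nabla v|^2,\qquad M=\int v^2,\qquad B=\omega M,\qquad I=(p+1)\int H(y,v).
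\]
Then $P_k\to\frac12A+\frac54B-\frac{3\lambda I}{p+1}$. With a constant $C_p$ depending only on $p$,
\begin{equation}\label{bounds}
A+B\le\frac{C_p}t,\quad\frac1{C_p}\le t^3I\le C_p,\quad M\le C_pt^{-5/2},\quad\lambda\le C_pt^2.
\end{equation}
\end{lemma}

\begin{proof}
Unless we say otherwise, constants may depend on $a,b,L$. Let $M_k'$ be the integral of $v_k^2$ over $\Sigma\cap\{|y|\le\sqrt k\}$. For $x,x'$ in this set and $0\le j<k$, we have $|x-R_jx'|\le C(\sqrt k+j)$. Summing over $j$ gives, with an absolute constant $c_1>0$,
\begin{equation}\label{psi}
\psi_{v_k}\ge c_1M_k'\log k\qquad\text{on }\{|y|\le\sqrt k\}.
\end{equation}
Hence $D_k\ge c_1M_k'^2$, and so $M_k'\le C$. By \eqref{hH} and \eqref{K1},
\[
c\le L^{p-1}M_k'+(L/\sqrt k)^{p-1}C/\mu.
\]
The last term tends to zero, so $M_k'\ge c$. Thus $Y\ge c$ and $\Phi\ge c$. By \eqref{sig2}, $\sigma$ lies between two positive constants. The same is true of $\lambda_k$, as we see by testing \eqref{pen2} with $v_k$.

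By \eqref{psi}, $W_k\ge c$ on $\{|y|\le\sqrt k\}$, and $W_k\ge c\mu$ everywhere. Since $p>2$,
\[
\varrho\,(W_k-\lambda_k\Theta^{p-1})\ge c\min(\varrho,\mu\sqrt k)-C.
\]
By \eqref{lap}, $|\Delta\varrho^{-2}|\le C\varrho^{-3}$. So there is $\varrho_0$ such that, for large $k$, the operator $-\Delta+W_k-\lambda_k\Theta^{p-1}$ has a positive potential in $\{\varrho>\varrho_0\}$ and admits $\varrho^{-2}$ as a supersolution there. The function $v_k$ is a subsolution by \eqref{hH}. It is bounded on $\{\varrho\le\varrho_0\}$ by Lemma \ref{std} i). The comparison principle gives $v_k\le C\varrho^{-2}$.

In particular, $M_k\le C$, and a fixed bounded part of $\cyl$ carries an amount at least $c$ of $\int v_k^2$. We also have $W_k\ge0$, $\int_\Sigma W_kv_k^2\le C$, and
\[
-\Delta W_k=t_k^4v_k^2/\log k\to0\qquad\text{uniformly}.
\]
By Harnack's inequality, $W_k$ is locally bounded on $\cyl$. A subsequence converges locally uniformly to a nonnegative harmonic function, which must be a constant $\omega$. Elliptic estimates give the convergence of $v_k$ and the equation for $v$. By dominated convergence, $M_k$ and $M_k'$ tend to $M>0$, and the integrals of $H(x,v_k)$ and $h(x,v_k)v_k$ converge as well. By \eqref{psi}, $\omega\ge c_1t^4M$.

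Testing the equations with $v_k$ and $v$ gives $A_k+t_k^4D_k\to A+B$. By Fatou's lemma, $A_k\to A$ and $t_k^4D_k\to B$ separately. This identifies the limit of $P_k$. The first two bounds in \eqref{bounds} follow from \eqref{K1}. The third follows from $B\ge c_1t^4M^2$, and the fourth from $\lambda I\le(p+1)(A+B)$.
\end{proof}

\begin{lemma}\label{mp}
If $L\ge L_1(a,b)$, then the limit $v$ satisfies $v\le\Theta$. Moreover, for some $\alpha>0$, the set $\{v=\Theta\}$ is contained in $\{y_1\ge\alpha\}$ or in $\{y_1\le-\alpha\}$.
\end{lemma}

\begin{proof}
We use moving planes \cite{GNN}. For a unit vector $\nu\in\R^2$ and $\alpha\ge0$, let $y^\alpha$ be the reflection of $y$ in the line $y\cdot\nu=\alpha$. In $E_\alpha=\{y\cdot\nu>\alpha\}$ put $w_\alpha=v(y^\alpha,z)-v(y,z)$. Since $h$ is nonincreasing in $|y|$,
\[
-\Delta w_\alpha+\omega w_\alpha\ge c_\alpha w_\alpha\qquad\text{in }E_\alpha.
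\]
Here $c_\alpha\ge0$ is bounded, and $c_\alpha\le p\lambda v^{p-1}$ where $w_\alpha<0$.

Test this inequality with $w_\alpha^-$ and use Sobolev's inequality. We find that $w_\alpha\ge0$ whenever $\{w_\alpha<0\}$ meets the bounded set $\{p\lambda v^{p-1}>\omega/2\}$ in a set of small measure. This holds for large $\alpha$, and also near any $\alpha$ for which $w_\alpha>0$ in $E_\alpha$. By the strong maximum principle, either $w_\alpha\ge0$ for all $\alpha\ge0$, or $w_\alpha\equiv0$ for some $\alpha>0$.

Suppose that the first case occurs for every $\nu$. Then $v$ is radial and nonincreasing in $y$, so
\[
\int_{-\pi}^{\pi}v(y,z)^2dz\le\frac M{\pi|y|^2}.
\]
Apply Lemma \ref{std} i) to $-\Delta v\le\lambda v^p$. By \eqref{bounds}, we get $v\le C/\varrho$ with $C$ depending only on $a,b,p$. If $L_1>C$, then $v<\Theta$ everywhere.

Suppose instead that $w_\alpha\equiv0$ for some $\nu$ and some $\alpha>0$. The equation gives $h(y^\alpha,v)=h(y,v)$ in $E_\alpha$. There $\Theta(y^\alpha)>\Theta(y)$, so $v\le\Theta$ in $E_\alpha$. By reflection, $v<\Theta$ in $\{y\cdot\nu<\alpha\}$. Thus $\{v=\Theta\}\subset\{y\cdot\nu\ge\alpha\}$. Since $v$ is even in $y_2$, we have $y_1\nu_1\ge\alpha$ on $\{v=\Theta\}$.
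\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
We first choose $a$ small and $b$ large, depending only on $p$, as specified below. Then we fix $L\ge\max(L_0,L_1)$. For large $k$, let $(t_k,v_k)$ be given by Lemma \ref{def}.

We claim that $P_k=0$ and $v_k\le\Theta$ for all large $k$. It suffices to prove this along every subsequence as in Lemma \ref{limit}. By Lemma \ref{mp}, the limit solves $-\Delta v+\omega v=\lambda v^p$, and $P_k$ tends to the number $P$ of Lemma \ref{cyl}.

If $t_k=a$ and $P_k<0$ infinitely often, then $t=a$ and $P\le0$. But \eqref{bounds} gives
\[
\lambda I^{\frac{p-1}{p+1}}\le Ca^{\frac{5-p}{p+1}},
\]
with $C=C(p)$. For small $a$, this contradicts Lemma \ref{cyl} i).

If $t_k=b$ and $P_k>0$ infinitely often, then $t=b$ and $P\ge0$. By Lemma \ref{cyl} ii) and \eqref{bounds},
\[
\frac\lambda\omega=\frac{A+B}{\omega I}\le\frac{CM}I\le Cb^{1/2}.
\]
Hence $\delta_0\le Cb^{-\frac{p-2}{p-1}}$, again with $C=C(p)$. This is false for large $b$.

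So $P_k=0$ for large $k$. By \eqref{poho}, \eqref{hH} and \eqref{Pk},
\begin{equation}\label{last}
\int_\Sigma\Theta^{p-1}(v_k-\Theta)^+\,x\cdot\nabla\Theta=0.
\end{equation}
Since $v_k\le C\varrho^{-2}$, the sets $\{v_k>\Theta\}$ lie in a fixed bounded part of $\cyl$. They accumulate only on $\{v=\Theta\}$. By Lemma \ref{mp}, for large $k$ they lie in $\{y_1>\alpha/2\}$ or in $\{y_1<-\alpha/2\}$. On them, the function
\[
x\cdot\nabla\Theta=-L\varrho^{-3}(ky_1+2y_1^2+y_2^2)
\]
therefore has a constant nonzero sign. Now \eqref{last} forces $v_k\le\Theta$, and the claim is proved.

Thus $-\Delta v_k+W_kv_k=\lambda_kv_k^p$. Test this equation with $2v_k$ and subtract the identity $P_k=0$. The result is
\[
3Y+\sigma^{-2}Z=(2p-1)\lambda_kt_k^{-2}V.
\]
By \eqref{sig2}, $\lambda_k=t_k^2\sigma^{2p-4}$. Hence $u(x)=\sigma^2v_k(\sigma x/t_k)$ is a positive solution of \eqref{resc}. Its energy is $k\Phi$, and $c\le\Phi\le K$.

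Finally, suppose that $v_k$ is radial about some point. That point is the centre of mass of $v_k^2$, so by symmetry it is the origin. But for a small fixed $c$, the set $\{v_k\ge c\}$ is nonempty and lies within a bounded distance of the circle of radius $k$. For large $k$, it cannot be a union of spheres centred at the origin.
\end{proof}

\section{Subquadratic nonlinearities}\label{s5}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $(u,\phi)$ be a nontrivial solution. All constants depend only on $g$ and $q$.

\emph{Step 1: pointwise bounds.} We have $g(s)\le\frac q4s^2+Cs$ for $s\ge0$. By Kato's inequality,
\[
-\Delta|u|\le|u|\big(\tfrac q4|u|+C-q\phi\big).
\]
So $|u|-\phi$ is subharmonic where $|u|$ is large. Since $u$ and $\phi$ vanish at infinity, $|u|\le\phi+C$. It follows that
\[
-\Delta(\phi+2|u|)\le|u|\big(\tfrac32q|u|+C-2q\phi\big)\le|u|\big(C-\tfrac q2\phi\big).
\]
Where $\phi+2|u|$ is large, so is $\phi$. The maximum principle therefore gives $\phi+2|u|\le C$.

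Consequently $|\Delta u|\le C|u|$ and $|\nabla u|\le C$. The set $\{|u|\ge s_*\}$ is compact, and testing the equation with $u$ shows that it is nonempty. Let $E$ be a maximal subset of it whose points are at mutual distance at least $2$. By the gradient bound, $\int_{B_1(z)}u^2\ge c$ for $z\in E$. Using Lemma \ref{std} ii) and $\phi\le C$, we find $\gamma>0$ such that
\begin{equation}\label{E}
|u|+|\nabla u|\le Ce^{-\gamma\dist(x,E)},\qquad\sum_{z'\in E\setminus\{z\}}\frac1{|z-z'|}\le C\quad(z\in E).
\end{equation}
It remains to bound the diameter of $E$.

\emph{Step 2: clusters.} We use a variant of the ball construction of Jerrard and Sandier \cite{J,S}. Let $R$ be a large constant, to be fixed in Step 3, and let $\rho(n)=Rn\log n$. We consider partitions of $E$ into clusters $E_j$. Each cluster has $n_j$ points and lies in a closed ball with centre $X_j$ and radius $\rho_j=\rho(n_j)$. Put $d_{ij}=|X_i-X_j|-\rho_i-\rho_j$.

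Start from the partition into single points. Whenever $d_{ij}<R\log(n_i+n_j)$, merge $E_i$ and $E_j$. Their union lies in a ball of radius $\rho(n_i+n_j)$, because
\[
\rho(n_i+n_j)-\rho(n_i)-\rho(n_j)\ge R\log(n_i+n_j).
\]
When the process stops,
\begin{equation}\label{gap}
d_{ij}\ge R\log(n_i+n_j)\qquad\text{for }i\ne j.
\end{equation}

Take a final cluster with $n$ points. Undo the mergers, always following the larger part. This gives nested clusters of sizes $n=\nu_0>\dots>\nu_l=1$, with $\nu_{i+1}\ge\nu_i/2$. Applying \eqref{E} at the last remaining point, we get
\[
C\ge\sum_{i<l}\frac{\nu_i-\nu_{i+1}}{2\rho(\nu_i)}\ge\frac1{4R}\int_1^n\frac{d\nu}{\nu\log(2\nu)}.
\]
The integral diverges as $n\to\infty$. So the size and the radius of each cluster are bounded in terms of $R$.

\emph{Step 3: there is only one cluster.} Suppose there are at least two, and put $d_j=\min_{i\ne j}d_{ij}$. By \eqref{gap},
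\[
d_j\ge R\log2,\qquad n_j\le e^{d_j/R},\qquad\rho_j\le n_jd_j.
\]
The open balls $B_{\rho_j+d_j/2}(X_j)$ are disjoint. Define $\xi(x)=x$ outside them. In the $j$-th ball define
\[
\xi(x)=X_j+f_j(|x-X_j|)\frac{x-X_j}{|x-X_j|},
\]
where $f_j=0$ on $[0,\rho_j+d_j/4]$ and $f_j$ then increases affinely to $f_j(\rho_j+d_j/2)=\rho_j+d_j/2$. The field $\xi$ is Lipschitz, and $D\xi$ is symmetric and nonnegative. So the integrand of $Q(\xi)$ is nonnegative. By \eqref{vir},
\begin{equation}\label{Q}
Q(\xi)\le C\int|D\xi|\,(u^2+|\nabla u|^2).
\end{equation}

In the $j$-th transition layer, $\dist(x,E)\ge d_j/4$ and $|D\xi|\le Cn_j$. Hence $|D\xi|\le Ce^{4\dist(x,E)/R}$ everywhere. Also, the support of $D\xi$ is at distance at least $d_j/4$ from $E_j$. For $R\ge4/\gamma$, it follows from \eqref{E} that the right-hand side of \eqref{Q} is at most
\[
C\sum_jn_j\int_{|x|\ge d_j/4}e^{-\gamma|x|}\,dx\le C\sum_je^{d_j/R-\gamma d_j/8}.
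\]

For each $j$, choose $i$ with $d_{ij}=d_j$, and choose $z\in E_j$ and $z'\in E_i$. For $x\in B_1(z)$ and $x'\in B_1(z')$ we have $\xi(x)-\xi(x')=X_j-X_i$. Moreover,
\[
(X_j-X_i)\cdot(x-x')\ge|X_j-X_i|(d_j-2),\qquad|x-x'|\le2|X_j-X_i|.
\]
By \eqref{gap}, $|X_j-X_i|\le d_j(1+n_i+n_j)\le2d_je^{d_j/R}$. The sets $B_1(z)\times B_1(z')$ are disjoint for different $j$. Therefore
\[
Q(\xi)\ge c\sum_jd_j^{-2}e^{-2d_j/R}.
\]
The constants in these two estimates do not depend on $R$. Since $d_j\ge R\log2$, the estimates contradict \eqref{Q} once $R$ is large.

So $E$ is a single cluster of bounded radius, and \eqref{E} gives the asserted decay. Compactness follows from this decay and from interior elliptic estimates.
\end{proof}

\end{document}
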